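\documentclass[a4paper, 12pt, reqno]{amsart}
\usepackage{amssymb, euscript}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OOO}{\mathcal O}
\newcommand{\EEE}{{\EuScript{E}}}
\newcommand{\FFF}{{\EuScript{F}}}
\newcommand{\GGG}{{\EuScript{G}}}
\newcommand{\III}{{\EuScript{I}}}
\newcommand{\KKK}{{\EuScript{K}}}
\newcommand{\RRR}{{\EuScript{R}}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\lin}[1]{\langle #1\rangle}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corollary}[subsection]{Corollary}

\title{On Fano-Enriques varieties of arbitrary dimension}
\author{Claude}
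\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an Enriques surface can be a linear section of an
$n$-dimensional projective variety other than a cone only if $n\le 6$.
For $n=3,4,5,6$ the degree is at most $32$, $18$, $16$, $10$,
respectively, and these bounds are attained. For arbitrary ample
polarizations we find all possible pairs of dimension and degree, and
all the extremal varieties of dimension at most $6$.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is projective varieties having an Enriques
surface as a linear section. In dimension three they go back to Godeaux
\cite{Go} and Fano \cite{Fa}. We treat all dimensions at once.

Let $A$ be an ample Cartier divisor on a normal projective variety $U$ of
dimension $n\ge 3$, and put $\RRR(U):=\bigoplus_k H^0(U,kA)$. We call
$(U,A)$ a \textit{cone} if $\RRR(U)=\RRR'[z]$ is a polynomial ring, in a
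variable of degree $1$, over a graded subring. We call $(U,A)$ a
\textit{Fano-Enriques variety} if it is not a cone and there is a chain
of normal varieties
\begin{equation}
\label{eq-chain}
U=U_n\supset U_{n-1}\supset\dots\supset U_2,\qquad
U_{i-1}\in|\OOO_{U_i}(A)|,
\end{equation}
where $U_2$ is an Enriques surface with at worst Du Val singularities.
Its \textit{genus} is $g:=A^n/2+1$.

\begin{theorem}
\label{th-main}
A Fano-Enriques variety of dimension $n$ and genus $g$ exists if and only
if $(n,g)$ occurs in the table below, and then there is one with $U_2$
smooth. For $n\le 6$ the last column lists, up to isomorphism, all the
varieties of the largest genus.
\[
\begin{array}{c|l|l}
n & g & \text{varieties of the largest genus}\\ \hline
3 & 2,\dots,13,\ 16,\ 17 & \text{the two threefolds of \ref{ex-extremal}}\\
4 & 2,\dots,10 & \text{the three fourfolds of \ref{ex-extremal}}\\
5 & 2,\dots,7,\ 9 & \text{the join of two Veronese surfaces}\\
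6 & 2,\dots,6 & \Sym^2\PP^3\\
\ge 7 & 2,\dots,5 &
\end{array}
\]
The threefold of genus $16$ is also unique.
\end{theorem}

\begin{corollary}
\label{cor-main}
Let $W\subset\PP^N$ be a variety of dimension $n\ge 3$, with arbitrary
singularities, whose scheme-theoretic intersection with some subspace of
codimension $n-2$ is a smooth Enriques surface. If $W$ is not a cone, then
$n\le 6$, and $\deg W\le 32,\,18,\,16,\,10$ for $n=3,4,5,6$, respectively.
All these bounds are sharp.
\end{corollary}

Most of the earlier work concerns $n=3$. Fano's examples were revisited by
Conte and Murre \cite{CM}, and the terminal case was settled by Bayle
\cite{Ba}, Sano \cite{Sa} and Minagawa \cite{Mi}. For smooth $U_2$,
Prokhorov \cite{Pr} proved that $g\le 17$ and that there is exactly one
threefold of genus $17$. The bound $g\le17$ was obtained independently by
Knutsen, Lopez and Mu\~noz \cite{KLM} for very ample $A$, and was extended
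to Du Val sections by Karzhemanov \cite{Ka1}.

For $n\ge 4$ the closest result is due to Ciliberto, Dedieu, Galati and
Knutsen \cite[Cor.~1.2]{CDGK}. They assume that $A$ is very ample and that
$U_2$ is smooth and contains no smooth rational curves. They show that then
$n\le 5$ and $(U_2,A)$ belongs to one of two families, of genus $10$ and
$9$. They state that the general problem is open, and ask whether the
general members of these families extend to dimensions $4$ and $5$.
Theorem \ref{th-main} needs none of these assumptions, and the examples of
\S\ref{sect-exa} answer their question affirmatively. The variety
$\Sym^2\PP^3$ is classical in the theory of Reye congruences, see
\cite{Co}, \cite{ST}.

We do not use the minimal model program or the known bound for threefolds.
Instead, we extend maps from a K3 section to the double cover of $U$. The
tools are the vector bundle method of \cite{La}, \cite{DM} and arguments
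with linear syzygies in the spirit of \cite{Wa}. Horikawa's double quadrics
were applied to extension problems in \cite{CDGK}. The use of the fixed
points of the involution on invariant fibres is borrowed from \cite{Pr}. The
proof describes the non-extremal varieties of genus $g\ge 6$ in some detail,
but we do not list them.

\section{Preliminaries}
We work over $\CC$. The linear span of a projective variety $Y$ is denoted
by $\lin Y$.

\subsection{}
Let $S$ be an Enriques surface, $\pi\colon X\to S$ its K3 cover and $\tau$
the covering involution. The $\tau$-invariant classes in $\Pic X$ are the
pull-backs from $S$. For an effective $H$ with $H^2>0$, let $\phi(H)$ be the
minimum of $H\cdot f$ over all effective $f\neq 0$ with $f^2=0$. We use the
following facts from \cite{CD}. One has $\phi(H)^2\le H^2$. If $H$ is nef,
the minimum is attained on a half-fibre of an elliptic pencil. If moreover
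$H^2\ge 4$, a general member of $|H|$ is smooth and irreducible. An ample
$H$ with $\phi(H)\ge 3$ is very ample.

\subsection{}
\label{horikawa}
Let $f$ be a half-fibre. Let $f'$ be an isotropic class with $f\cdot f'=1$
which is non-negative on the components of the members of $|2f|$. If
$f'\cdot R<0$ for a $(-2)$-curve $R$, then reflection in $R$ shows that
$f'\equiv f+R$. So Horikawa's representation \cite[VIII.18]{BHPV} applies.
It gives an equivariant morphism $\sigma\colon X\to Q$ of degree $2$ with
\[
\sigma^*\ell=\pi^*f,\qquad \sigma^*\ell'=\pi^*f'.
\]
Here either $Q=\FF_0$ with rulings $\ell,\ell'$, or $Q=\FF_2$ with fibre
$\ell$, negative section $\Sigma$, and $\ell':=\ell+\Sigma$. Put
$h:=\ell+\ell'$, so that $-K_Q=2h$. The system $|h|$ maps $Q$ onto the
quadric $x_1x_2=x_3x_4$ or $x_1^2=x_3x_4$, on which $\tau$ acts as
$\operatorname{diag}(1,1,-1,-1)$. The branch curve $B\in|4h|$ is reduced and
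has only simple singularities. It misses $\Sigma$ and the four fixed points
of $\tau$ on $Q$.

\begin{lemma}
\label{lemma-num}
Let $H$ be nef and big, $\phi=\phi(H)$ and $L=\pi^*H$.
\begin{enumerate}
\item[(i)] If $M$ is effective on $S$, and $M^2>0$ or $h^0(M)\ge2$, then
$H\cdot M\ge 2\phi$. If $M\neq0$ is effective on $X$ and $M^2\ge 0$, then
$L\cdot M\ge 2\phi$.
\item[(ii)] If $H\equiv M+N$, where $M,N$ are effective with positive
squares, then $M\cdot N\ge\phi$. Equality implies $M\equiv N$.
\item[(iii)] Let $H^2>2\phi$ and let $f$ be a half-fibre with
$H\cdot f=\phi$. Then $H-f\sim N+Z$, where $N$ is nef, $N^2=H^2-2\phi$,
$Z\ge0$ and $H\cdot Z=0$. Moreover $H^1(L-\pi^*f)=0$, and the base locus of
$|L-\pi^*f|$ is $\pi^*Z$.
\item[(iv)] If $H^2=4$ and $\phi=2$, then $|L|$ maps $X$ birationally onto
a normal complete intersection of three invariant quadrics in $\PP^5$, on
which $\tau=\operatorname{diag}(1,1,1,-1,-1,-1)$ acts freely.
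\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $M^2>0$ and $e$ computes $\phi(M)$, then $(M-e)^2\ge0$. By induction
$M$ is numerically a sum of at least two effective isotropic classes. If
$h^0(M)\ge 2$, the moving part of $|M|$ has positive square or is composed
with an elliptic pencil. For $M$ on $X$, either $(\pi_*M)^2>0$, or
$\tau M\sim M$ and $M$ is the pull-back of an isotropic class.

(ii) We may assume $M^2\le N^2$. By the Hodge index theorem
$M^2\le M\cdot N$, with equality only if $M\equiv N$. By (i),
$2\phi\le M^2+M\cdot N$.

(iii) Let $e$ be effective and isotropic with $H\cdot e=\phi$, and let $R$
be a $(-2)$-curve with $(H-e)\cdot R<0$. If $e\cdot R\ge2$, then $e+R$ and
$H-e-R$ have positive squares and product less than $\phi$, contrary to
(ii). So $e\cdot R=1$ and $H\cdot R=0$, and we can replace $e$ with $e+R$.
This does not change the cohomology of $\pi^*(H-e)$. Starting with $e=f$
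we arrive at a nef class $N=H-e$. By (i) and \cite{SD}, $|\pi^*N|$ is free.

(iv) By (i), $L$ has degree at least $4$ on all elliptic curves, and it is
not divisible by $2$. So the image is a normal intersection of three
quadrics \cite[Th.~5.2, 6.1, 7.2]{SD}. It is the canonical cover of a
Du Val Enriques surface. Finally, $h^0(H)=h^0(H+K_S)=3$ and
$h^0(2H)=h^0(2H+K_S)=9$.
\end{proof}

From now on, except in \S\ref{sect-exa}, $(U,A)$ is a Fano-Enriques variety
of genus $g\ge 6$. For $n=3$ the following cover is the one used in
\cite{Pr}.

\begin{proposition}
\label{prop-cover}
There is a normal variety $V$ with an involution $\tau$ such that
$U=V/\tau$ and the following holds. Let $L$ be the pull-back of $A$ and
$\RRR(V):=\bigoplus H^0(V,kL)$. General invariant sections
$z_1,\dots,z_{n-1}$ of $L$ form a regular sequence in $\RRR(V)$. The first
$n-2$ of them cut out a Du Val K3 surface $\bar X$ on which $\tau$ acts
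freely, and all of them cut out a smooth curve $C$ of genus $2g-1$. The
corresponding quotients of $\RRR(V)$ are the section ring of $(\bar X,L)$
and the canonical ring of $C$.
\end{proposition}
\begin{proof}
Let $\FFF$ be a sheaf on $U$ whose restrictions to all $U_i$ are reflexive,
with $H^1(U_2,\FFF(kA))=0$ for all $k$. We have $H^1(U_i,\FFF(kA))=0$ for
$k\ll0$, and hence for all $k$ by induction on $i$ and $k$. So all sections
of $\FFF(kA)$ lift along the chain \eqref{eq-chain}.

For $\FFF=\OOO_U$ this shows that the base locus of $|A|$ consists of at
most finitely many smooth points of $U_2$. By Bertini's theorems we may
replace \eqref{eq-chain} with a general chain. Then the above applies to
$\FFF_j:=\OOO_U(j(K_U+(n-2)A))$, $j=1,2$, which is invertible near $U_2$
and restricts to $\omega_{U_2}^j$. A nowhere zero section of
$\omega_{U_2}^2$ lifts to $\FFF_2$. The divisor of the lift misses $U_2$, so
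it is zero. Now put $V:=\Spec_U(\OOO_U\oplus\FFF_1)$.
\end{proof}

\subsection{}
We fix $C$. The surface sections of $V$ containing $C$ form a family
$\bar X_s$, $s\in\PP^{n-2}$, and \emph{all of them are $\tau$-invariant}.
For general $s$ let $X_s$ be the minimal resolution of $\bar X_s$, let
$S_s=X_s/\tau$, and let $H$ be the pull-back of $A$ to $S_s$. Then
$H^2=2g-2$, and $\phi:=\phi(H)$ does not depend on $s$. We usually omit the
index $s$.

\begin{lemma}
\label{lemma-LM}
Let $\Xi$ be a line bundle of degree $d>0$ on $C$ generated by two sections
$a_1,a_2$, and let $2d\le H^2$.
\begin{enumerate}
\item[(i)] If $d\le 4$, then $d\ge2\phi$.
\item[(ii)] Let $d=2\phi$ and let the pencil be $\tau$-invariant. Then $\Xi$
is the restriction of a line bundle on $X$, unless $H^2=4\phi$ and $H$ is
numerically divisible by $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The bundle $\FFF=\ker(\OOO_X^2\to\Xi)$ has $c_1=-L$ and $c_2=d$. So
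$\chi(\FFF\otimes\FFF^*)=8+L^2-4d\ge8$, and $\FFF$ has an endomorphism of
rank one. Its kernel or its image gives a saturated subsheaf
$\OOO(-M)\subset\FFF$ with $2M\cdot L\le L^2$. Computing $c_2$ we get
$M\cdot(L-M)\le d$. The inclusion is given by sections $m_1,m_2$ of $M$ with
$m_1a_1+m_2a_2=0$ on $C$. They do not both vanish on $C$, so $M|_C-\Xi$ is
effective. Hence $M\cdot L\ge d$ and $M^2\ge0$. If $M^2=0$, then $M|_C=\Xi$,
and $d\ge2\phi$ by Lemma \ref{lemma-num}(i). Assume $M^2>0$.

In case (i) the Hodge index theorem gives $2M^2\le M\cdot L\le M^2+4$. So
$M^2\le4$ and $20\le L^2\le (M^2+4)^2/M^2\le18$, which is absurd.

In case (ii) note that $(L-2M)^2\ge L^2-4d\ge0$. If $2M\cdot L=L^2$, this
gives $L=2M$ and $L^2=4d$, the stated exception. Otherwise $\OOO(-M)$ is the
unique maximal destabilizing subsheaf, so $M$ comes from $S$. This
contradicts Lemma \ref{lemma-num}(ii).
\end{proof}

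\subsection{}
\label{embedded}
Let $\phi\ge2$. By Lemma \ref{lemma-LM}(i) and the theorems of Noether and
Petri, $L$ embeds $V$ in $\PP^{2g+n-3}$ as a projectively normal
intersection of quadrics. Restriction identifies the spaces of quadrics
through $V$, $\bar X$ and $C$. Moreover, $V$ is not a cone. Indeed, its
vertex would be a $\tau$-stable subspace disjoint from $\lin{\bar X}$. Some
$z_i$ is non-zero at a fixed point of the vertex. Then
$\RRR(V)=\RRR'[z_i]$ with $\RRR'$ stable under $\tau$, so $U$ is a cone.

\begin{lemma}
\label{lemma-minors}
Let $Y$ be a variety over a field of characteristic zero. Let
$\Gamma\subset Y$ be a smooth geometrically connected projective curve which
is the zero scheme of sections $z_1,\dots,z_m$ of a line bundle $L$, where
$m=\dim Y-1$ and $L\cdot\Gamma>0$. Let $(l_{ij})$ be a matrix of sections of
$L$ with at least three columns, such that the entries of each row are
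linearly independent on $\Gamma$. If its $2\times2$ minors vanish to order
two along $\Gamma$, then they are zero.
\end{lemma}
\begin{proof}
The leading terms of the minors $\Delta_{jk}$ formed from two given rows
are quadratic forms in $z$ with constant coefficients. Consider the identity
$l_{i1}\Delta_{23}-l_{i2}\Delta_{13}+l_{i3}\Delta_{12}=0$ and its analogues
for the other triples of columns. By the independence of the entries, these
forms are zero. The terms of order $k\ge3$ vanish because
$H^0(\Gamma,(2-k)L)=0$.
\end{proof}

\begin{corollary}
\label{cor-lift}
Consider a matrix of sections of $K_C$ with at least three columns and with
independent entries in each row. Suppose that, for a Zariski dense set of
$s$, it extends to a rank one matrix of sections of $L$ on $\bar X_s$. Then
it extends to a rank one matrix on $V$.

Let $T$ be the projective variety of all rank one matrices of this size, or
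of the symmetric ones if the given matrices are symmetric. If the matrix
identifies the canonical curve $C$ with a proper linear section of $T$, then
$V$ is a linear section of $T$.
\end{corollary}
\begin{proof}
Choose $n-1$ linearly independent parameters $s$ in the dense set. There is
a unique matrix on $V$ with the prescribed restrictions to these surfaces.
Their tangent spaces span that of $V$ along $C$, so Lemma
\ref{lemma-minors} applies.

For the second statement, let $V'\supset V$ be the subscheme of $\lin V$
defined by the minors. Then $V'\cap\lin C=C$ has the same codimension in
$\lin C$ as $T$ has in $\lin T$. Hence $V'$ is arithmetically
Cohen--Macaulay of dimension $n$, and it is integral because $C$ is. So
$V=V'$. As $V$ is not a cone, the entries span $H^0(V,L)$.
\end{proof}

\subsection{}
Since $H^2\ge\max(10,\phi^2)$, the inequality $H^2<4\phi$ holds only for
$g=6$, $\phi=3$. The exception in Lemma \ref{lemma-LM}(ii) occurs only for
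$g=9$, $\phi=4$. Accordingly, there are three cases:
\begin{itemize}
\item[(I)] either $g=6$ and $\phi=3$, or $g=9$, $\phi=4$ and $H$ is
numerically divisible by $2$;
\item[(II)] $\phi\le2$;
\item[(III)] $\phi\ge3$ and we are not in case (I).
\end{itemize}
Theorem \ref{th-main} follows from the examples of \S\ref{sect-exa} and
Propositions \ref{prop-9}, \ref{prop-6}, \ref{prop-phi1}, \ref{prop-phi2}
and \ref{prop-III}.

\begin{proposition}
\label{prop-pencil}
In cases \textup{(II)} and \textup{(III)} there is a rational function $t$
on $V$, with $\tau^*t=-t$, which defines a morphism to $\PP^1$ near $C$. On
a general $X_s$ it defines the elliptic pencil $|\pi^*f|$, where $f$ is a
half-fibre with $H\cdot f=\phi$. The spans of the fibres of $t$ form a scroll
$\PP(\EEE)$, where $\EEE$ is a globally generated bundle of degree
$2g-2\phi$ on $\PP^1$. The equations of $\bar X$ give an equivariant exact
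sequence
\[
0\longrightarrow\OOO^{n-2}\longrightarrow\EEE\longrightarrow
\EEE_X:=t_*\OOO_X(L)\longrightarrow0.
\]
\end{proposition}
\begin{proof}
For each general $s$ choose a half-fibre $f_s$ of degree $\phi$ and put
$\Xi_s=\pi^*f_s|_C$. By Lemma \ref{lemma-num}(iii) we have
\[
H^0(X_s,\pi^*f_s)=H^0(\Xi_s),\qquad H^0(X_s,L-\pi^*f_s)=H^0(K_C-\Xi_s).
\]
These spaces have dimensions $2$ and $2g-2\phi\ge4$, and have no base points
on $C$. By Lemma \ref{lemma-LM}(ii), applied to one fixed $X$, the $\Xi_s$
belong to a countable set. So $\Xi_s=\Xi$ for a dense set of $s$. Choose
eigenbases $a_i$ of $H^0(\Xi)$ and $b_j$ of $H^0(K_C-\Xi)$. By Corollary
\ref{cor-lift}, $(a_ib_j)$ extends to a rank one matrix $(l_{ij})$ of
eigensections on $V$. Put $t=l_{1j}/l_{2j}$.

On a general $X_s$ the function $t$ defines a pencil without fixed
components whose class is $\tau$-invariant and has degree $2\phi$ on $C$. By
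Lemma \ref{lemma-num}(i) this class is $\pi^*f$ with $f$ as stated. The
forms $l_{1j}-tl_{2j}$ are independent on $C$ for every $t\in\PP^1$. They
define a subbundle $\OOO(-1)^{2g-2\phi}\subset H^0(V,L)\otimes\OOO$, and
$\EEE$ is the quotient. The same construction on $X$ gives $t_*\OOO_X(L)$,
because $H^1(L-\pi^*f)=0$.
\end{proof}

\section{Examples}
\label{sect-exa}
\subsection{}
\label{not-cone}
We use the following test. Let a chain \eqref{eq-chain} be cut out by
$z_1,\dots,z_m$, where $m=n-2$. Let $\Omega$ be the set of $a\in\CC^m$ for
which the threefold $\Spec\RRR(U)/(z-a)$ is not unirational. For $a=0$ this
threefold is the affine cone over $U_2$, so $0\in\Omega$. For $a\ne0$ it is
an open subset of a threefold section of $U$ through $U_2$.

If $\RRR(U)=\RRR'[z']$, then the $z_i$ do not all lie in $\RRR'$, since
$U_2$ is not ruled. The translations of $z'$ then show that $\Omega$ is
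invariant under translations along a line. So $U$ is not a cone if $\Omega$
is $\{0\}$ or the zero set of a non-degenerate quadratic form.

\subsection{Genus $6$, $9$ and $8$}
\label{ex-classical}
Let $\tau$ interchange the factors of $V=\PP^3\times\PP^3$, and let
$L=\OOO(1,1)$. Or let $\tau=\operatorname{diag}(1,1,1,-1,-1,-1)$ act on
$V=\PP^5$, and let $L=\OOO(2)$. In both cases $-K_V=(n-2)L$, the invariant
sections generate $L$, and the fixed locus has codimension $3$. So a general
surface section of $V/\tau$ is a smooth Enriques surface. The quotients are
$\Sym^2\PP^3\subset\PP^9$, of genus $6$, and the join of two Veronese
surfaces in $\PP^{11}$, of genus $9$.

Every threefold section of $V$ through a smooth K3 section is rational. In
the first case it projects birationally onto $\PP^3$. In the second it is an
integral intersection of two quadrics which is not a cone over an elliptic
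curve. By \ref{not-cone}, general linear sections give $g=6$ for $n\le6$ and
$g=9$ for $n\le5$.

Now let $\tau=\operatorname{diag}(1,1,-1,-1,1,-1)$ act on the quadric
$x_1x_2=x_3x_4$ in $\PP^5$. Blow up the points $p=(0:0:0:0:1:1)$ and
$\tau p$ of its vertex line. The invariant quadrics through $p$ give a free
subsystem of a system $|L|$ on the blowup, with $-K=2L$ and $L^4=28$. The
only $L$-trivial curve is the transform of the vertex line, which is also the
singular locus. Contract it to get $V$. The fixed locus of $\tau$ has
dimension one. As above, $V/\tau$ and its general hyperplane section are
Fano-Enriques varieties with smooth $U_2$. Their genus is $8$.

\subsection{Deformations of double covers}
\label{ex-double}
Let $Q$ be a smooth surface with $-K_Q$ nef and big, and let $\tau$ be an
involution of $Q$ with isolated fixed points. Let $F$ be an invariant section
of $-2K_Q$ whose divisor has only simple singularities and misses these
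points. Then $w^2=F$ is a Du Val K3 surface, on which $\tau$ acts freely if
we put $\tau^*w=-w$. Let $P$ be a big, globally generated, $\tau$-linearized
line bundle on $Q$. Let $G(z)$ be a form of degree $r\ge1$ in invariant
variables $z_1,\dots,z_m$ with coefficients in $H^0(-2K_Q-rP)^\tau$. Define a
graded ring by
\[
\RRR_k=\bigoplus_{\alpha}z^\alpha\Bigl(H^0\bigl((k-|\alpha|)P\bigr)\oplus
wH^0\bigl((k-|\alpha|)P+K_Q\bigr)\Bigr),\qquad w^2=F+G(z).
\]
It is free over $\CC[z]$, and $\RRR/(z)$ is the section ring of $P$ on the
K3 surface. Hence $\RRR$ and all the rings $\RRR/(z_1,\dots,z_i)$ are normal
domains. Put $U=\Proj\RRR^\tau$. The sheaf $\OOO_U(1)$ is invertible, both
along $z=0$ and where some $z_i\ne0$. So $U$ has a chain \eqref{eq-chain},
with $n=m+2$ and $g=P^2/2+1$. If $P$ is ample and $F$ is general, then $U_2$
is smooth.

First let $G=\sum c_iz_i$, where the $c_i$ are linearly independent. For
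$a\ne0$ the threefold $w^2=F+z\sum a_ic_i$ is rational, so $U$ is not a cone.
Changing the linearization of $P$, we can take the $c_i$ in either eigenspace
of $H^0(-2K_Q-P)$. For $Q$ as in \ref{horikawa} and $P=a\ell+b\ell'$ we get
the following examples with ample $P$:
\[
\begin{array}{c|cccc|cc}
Q&\FF_0&\FF_0&\FF_0&\FF_0&\FF_2&\FF_2\\
(a,b)&(4,4)&(4,3)&(3,3)&(3,2)&(5,3)&(5,2)\\ \hline
g&17&13&10&7&16&11\\
n&3&3&3,4&3,4,5&3&3
\end{array}
\]
The blowup $Q$ of $\FF_2$ in a general $\tau$-orbit, with the ample class
$P=-2K_Q-\Sigma$, gives $(n,g)=(3,12)$.

Next let $G=c^2\sum z_i^2$, where $c\ne0$ is an eigensection of $-K_Q-P$. The
threefold $w^2-c^2z^2=F$ is rational. So $\Omega=\{\sum a_i^2=0\}$ and $U$ is
not a cone. Taking $(a,b)=(1,1)$, $(2,1)$, $(2,2)$ on $\FF_0$ and $(3,1)$ on
$\FF_2$, we get $g=2,3,5,4$ in every dimension. All the pairs in Theorem
\ref{th-main} have now been realized.

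\subsection{The extremal threefolds and fourfolds}
\label{ex-extremal}
Let $Q$ be as in \ref{horikawa} and $G=\sum c_iz_i$. The substitution
$z_i\mapsto z_i+a_i$, $a_i\in H^0(P)^\tau$, replaces $F$ with
$F+\sum a_ic_i$.

For $P=4h$ it follows that $U$ does not depend on $F$. We get two threefolds
of genus $17$. They are quotients of the anticanonical cones over
$\PP^1\times\PP^1$ and $\PP(1,1,2)$. The first is Prokhorov's threefold
\cite[\S3]{Pr}, and the second is singular along a curve.

For $P=5\ell+3\ell'=4h-\Sigma$ on $\FF_2$ only the non-zero constant
$F|_\Sigma$ matters. We get one threefold of genus $16$.

For $P=3h$ and $m=2$ we can take $c_i=x_i$, $i=1,2$. The quadric has the form
$q_+(x_1,x_2)=q_-(x_3,x_4)$. Only the class of $F$ modulo $(x_1,x_2,q_-)$
matters, and it has no common zero with $q_-$. After a change of coordinates
this class is $x_3^4+x_4^4$, and
\[
(q_+,q_-)=(x_1x_2,\,x_3x_4),\quad(x_1^2,\,x_3x_4)\quad\text{or}\quad
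(x_1x_2,\,x_3^2).
\]
These three fourfolds of genus $10$ are distinct. Indeed, a general $U_2$ is
smooth only for the first. The pencil $|4(f+f')-H|$, spanned by $x_1,x_2$,
has a fixed component only for the third.

\begin{proof}[Proof of Corollary \textup{\ref{cor-main}}, given Theorem
\textup{\ref{th-main}}]
Let $U$ be the normalization of $W$. General hyperplane sections give a chain
\eqref{eq-chain}. If $\RRR(U)=\RRR'[z]$, we can choose $z$ to be one of the
coordinates on $\lin W$ and the others in $\RRR'$, so $W$ is a cone. Hence
$U$ is a Fano-Enriques variety. It has $g\ge6$, because a smooth embedded
Enriques surface has degree at least $10$. This gives the bounds.

The extremal examples with smooth $U_2$ have $\phi\ge3$, so $|A|$ defines a
finite morphism which is an isomorphism over a neighbourhood of the image of
$U_2$. The image is not a cone, since $\RRR(U)$ is the normalization of its
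coordinate ring.
\end{proof}

\section{Case (I)}
\begin{proposition}
\label{prop-9}
If $g=9$, $\phi=4$ and $H\equiv2c$, then $n\le5$. If $n=5$, then $U$ is the
join of two Veronese surfaces.
\end{proposition}
\begin{proof}
The restriction $M$ of $\pi^*c$ to $C$ is a theta characteristic. So it is
the same for a dense set of $s$, and $H^0(X_s,\pi^*c)=H^0(C,M)$. By Lemma
\ref{lemma-num}(iv), a basis $x_i$ of this space embeds $C$ in $\PP^5$ as an
intersection of four quadrics. Corollary \ref{cor-lift}, applied to
$(x_ix_j)$, shows that $V$ is a linear section of the Veronese image of
$\PP^5$. The action of $\tau$ is given by Lemma \ref{lemma-num}(iv).
\end{proof}

\begin{proposition}
\label{prop-6}
If $g=6$ and $\phi=3$, then $n\le6$. If $n=6$, then $U\simeq\Sym^2\PP^3$.
\end{proposition}

\begin{lemma}
\label{lemma-distinct}
If $g=6$, $\phi=3$ and $s\ne s'$, then no isomorphism of K3 sections
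$\bar X_s\to\bar X_{s'}$ is the identity on $C$.
\end{lemma}
\begin{proof}
By Lemma \ref{lemma-LM}(i), the curve $C$ of genus $11$ has no $g^1_4$. By
\cite{Vo}, \cite{Sch2}, the relations among the quadrics through such a
canonical curve are generated by linear ones. So the same holds for a basis
$q_i$ of the quadrics through $V$.

Take coordinates $(x,z)$ with $\lin C=\{z=0\}$, and regard $s,s'$ as vectors.
An isomorphism as in the statement is linear. After rescaling $s'$ it has the
form $(x,s)\mapsto(x+x_0,s')$. By \ref{embedded},
$q_i(x,s)=q_i(x+x_0,s')$ for all $x$. Therefore the derivatives
$\partial_eq_i$ along $e=(x_0,s'-s)\ne0$ vanish on $\lin C$.

Differentiating a linear relation $\sum r_iq_i=0$ we get
$\sum r_i(e)q_i+\sum r_i\partial_eq_i=0$. Restriction to $\lin C$ gives
$r_i(e)=0$. Thus the $\partial_eq_i$ satisfy all the relations among the
$q_i$. In particular $q_i\partial_eq_j=q_j\partial_eq_i$, whence
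$\partial_eq_i=0$. So $V$ is a cone, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop-6}}]
Let $C_0=C/\tau$, a curve of genus $6$. On a finite cover of an open subset
of $\PP^{n-2}$ we can choose, in a family, the two half-fibres $f_1,f_2$ of
a pencil on $S_s$ with $H\cdot f_i=3$. Consider the map
$\alpha\colon s\mapsto f_1|_{C_0}\in\Pic^3C_0$. The class
$(f_1-f_2)|_{C_0}$ is constant. So the image of $d\alpha$ annihilates both
subspaces $H^0(K_{C_0}-f_i)\subset H^0(K_{C_0})$. Each of them has dimension
at least $3$. Since $H^1(S,-2f_1)=0$, their intersection is
\[
H^0(C_0,H-2f_1)=H^0(S,H-2f_1).
\]
It has dimension at most $1$ by Lemma \ref{lemma-num}(i), because
$H\cdot(H-2f_1)=4$. Hence $d\alpha$ has rank at most $1$, and the fibres of
$\alpha$ have dimension at least $n-3$.

Let $c$ be the nef part of $H-f_1$ given by Lemma \ref{lemma-num}(iii). Then
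$c^2=4$ and $H\cdot c=7$. Also $\phi(c)=2$, since otherwise $c$ is a sum of
three isotropic classes and $H\cdot c\ge9$. By Lemma \ref{lemma-num}(iv),
$X_s$ maps onto the base locus $X'_s\subset\PP^5$ of a net of invariant
quadrics. The induced map $C\to\PP^5$ is given by $|K_C-\pi^*f_1|$, so it is
constant along a fibre of $\alpha$. The invariant quadrics through its image
form a space of dimension $3+h^0(2c-H)$. Here $h^0(2c-H)\le1$, because
$H\cdot(2c-H)=4$. By Lemma \ref{lemma-distinct}, different $s$ in the fibre
give different nets in this space. Thus $n-3\le3$.

Let $n=6$. Then there is a divisor $\Gamma\in|2c-H|$, and $c\cdot\Gamma=1$.
Since $\tau$ acts freely on $X'=X'_s$, the image of $\pi^*\Gamma$ is a pair
of disjoint lines. Write them as $v=w=0$ and $u=w=0$, where $u,v,w$ are pairs
of coordinates. The projections from these lines map $\PP^5$ birationally
onto the divisor $w\wedge w'=0$ in $\PP^3_{(v,w)}\times\PP^3_{(u,w')}$. The
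three equations of $X'$ become bilinear forms. Let $X''$ be the zero scheme
of these four forms of bidegree $(1,1)$.

A point of $X''$ with $w=0$ or $w'=0$ is a normal direction to one of the
lines which is tangent to $X'$. Such points form a set of dimension one, as
$X'$ is a Du Val surface. The rest of $X''$ is $X'\setminus\{w=0\}$. So $X''$
is an integral complete intersection surface, spanning $\PP^{11}$. Its $12$
linear forms are the quadrics on $X'$ through the two lines. This space
contains $H^0(X,\pi^*(2c-\Gamma))=H^0(X,L)$, which also has dimension $12$.
Hence $X''=\bar X_s$.

Thus $C$ is a proper linear section of $\PP^3\times\PP^3$. The bundle
$M_s=\OOO_C(1,0)$ has $h^0=4$ by the Koszul complex, and the map
$H^0(M_s)\otimes H^0(K_C-M_s)\to H^0(K_C)$ is onto. So $M_s$ is an isolated
point of $W^3_{10}(C)$, and it is the same for a dense set of $s$. By
Corollary \ref{cor-lift}, $V=\PP^3\times\PP^3$. Finally, $\tau$ interchanges
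the two lines, and therefore the two factors.
\end{proof}

\section{Case (II)}
\subsection{}
Split the bundle $\EEE$ of Proposition \ref{prop-pencil} equivariantly into
line bundles. A summand $\OOO(d)$ gives a fibre coordinate $x$ on
$\PP(\EEE)$ of \textit{degree} $d(x)=d\ge0$. At each of the fixed points
$t=0,\infty$ it has a \textit{sign}, the eigenvalue of $\tau$. The two signs
agree if and only if $d(x)$ is even. In a section of $\Sym^k\EEE(-b)$, the
coefficient of a monomial of total degree $d$ is a polynomial in $t$ of degree
at most $d-b$. In an eigensection this polynomial is even or odd, as dictated
by the signs at $0$.

For $n=3$ and smooth $U_2$, the case $\phi=1$ was studied in \cite{Ka2}.

\begin{proposition}
\label{prop-phi1}
If $\phi=1$, then either $g=6$ and $n\le5$, or $g\in\{7,8\}$ and $n=3$.
\end{proposition}
\begin{proof}
Apply \ref{horikawa} to $f'=H-(g-1)f$. We get $Q=\PP(\EEE_X)$, where $\EEE_X$
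is $\OOO(g-1)^2$ or $\OOO(g)\oplus\OOO(g-2)$. So all the coordinates have
degree at most $g$, and at least two have positive degree. Hence the map of
$\PP(\EEE)$ onto its image is small. The free system $|L|$ maps $V$ with
degree $2$ onto this image. By the Hurwitz formula the cover is $w^2=G$, where
$G$ is an eigensection of $\Sym^4\EEE(8-4g)$. On $Q$ it cuts out $B$.

At $t=0$ exactly one coordinate $x$ is negative, and $G$ does not vanish at
the two fixed points of $Q$ in this fibre. Hence $d(x)\ge g-2$, and
$d(x')\ge g-2$ for some other coordinate $x'$. Call the remaining $n-2$
coordinates \textit{additional}. The sum of all the degrees is $2g-2$.

Some additional coordinate $z$ occurs in $G$. Indeed, suppose not. If all of
them have degree $0$, then $U$ is a cone. Otherwise the subscroll $x=x'=0$
has positive degree, so it meets $Q$, at a point where $B$ has multiplicity
at least $4$.

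Interchanging $x$ and $x'$ if necessary, let $d(x)=g-2+e\ge d(x')$. Then
$e+d(z)\le2$ and $3e+d(z)\ge g-2\ge4$. If $e=d(z)=1$, then $g=6$ and no
coordinate of degree $0$ can occur in $G$, so $n=3$. Otherwise $e=2$,
$g\le8$, and all additional coordinates have degree $0$. They occur only in
the monomials $t^jx^3z$, with $j\le8-g$ of fixed parity, and, for $g=6$, in
$x^2x'z$. Their coefficients in $G$ are linearly independent, since $U$ is not
a cone. So $n-2\le3,1,1$ for $g=6,7,8$.
\end{proof}

\begin{proposition}
\label{prop-phi2}
If $\phi=2$, then one of the following holds: $g\in\{6,7\}$ and $n\le5$;
$g\in\{8,9\}$ and $n\le4$; $g\in\{10,11,13\}$ and $n=3$.
\end{proposition}
\begin{proof}
The tetragonal curve $C$ is the complete intersection, in its
three-dimensional scroll, of two relative quadrics with twists $-b_1,-b_2$,
where $b_1\ge b_2$ and $b_1+b_2=2g-6$ \cite[\S6]{Sch1}. As $C$ is cut out by
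quadrics, $b_2\ge0$. Let $\III\subset\Sym^2\EEE$ be the bundle of relative
quadrics through $V$. A general fibre of $t$ is an irreducible quartic of
codimension $2$ in its span, so $\III$ has rank at most $2$. By
\ref{embedded} the restriction $\III\to\OOO(b_1)\oplus\OOO(b_2)$ is onto on
global sections, so it is an isomorphism. Thus $V$ is the image of
$\{q_1=q_2=0\}\subset\PP(\EEE)$, where $q_k$ is an eigensection of
$\Sym^2\EEE(-b_k)$.

Consider the fibre $\PP^3$ of $\PP(\EEE_X)$ over $0$. The forms $q_1,q_2$
have no common zero on the fixed locus of $\tau$ in it. Hence this locus is a
pair of lines, and each $q_k$ is non-zero on each line. Among the coordinates
of a given sign at $0$, the largest degree is therefore at least $b_1/2$. The
second largest is at least $b_2/2$, since otherwise $q_1,q_2$ have a common
factor on the corresponding line. The same holds at $\infty$, and also for
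$\EEE_X$ in place of $\EEE$.

So we have coordinates $x_\pm,y_\pm$, with the indicated signs at $0$, such
that
\[
d(x_\pm)=b_1/2+e(x_\pm),\qquad d(y_\pm)=b_2/2+e(y_\pm),\qquad e\ge0.
\]
For the $n-2$ additional coordinates put $e=d$. As $\deg\EEE=b_1+b_2+2$,
\begin{equation}
\label{eq-excess}
\textstyle\sum e=2.
\end{equation}
Put $\beta=(b_1-b_2)/2\in\ZZ$. The form $q_1$ has rank at least $3$, so it
involves a coordinate other than $x_\pm$. By \eqref{eq-excess} this gives
$\beta\le2$, and so $b_2=g-3-\beta>0$. Hence the coordinates of degree $0$
have positive sign and occur in $q_1,q_2$ only linearly. Their coefficients
in the pair $(q_1,q_2)$ are linearly independent, since $V$ is not a cone. For
a coordinate $x$ of positive degree, let $\nu(x)$ be the number of pairs
$(k,j)$ with $0\le j\le d(x)-b_k$ and $t^jx$ invariant, increased by $1$ if
$x$ is additional. Then
\begin{equation}
\label{eq-count}
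n-2\le\textstyle\sum\nu(x).
\end{equation}

\textit{Let $\beta=2$.} The condition on $q_1$ means that $e(x)+e(y)=2$ for
some $x\in\{x_\pm\}$ and $y\in\{y_\pm\}$. So $b_2=2k$ with $k\in\ZZ$,
$g=2k+5$, and the non-zero degrees are
\[
(k+4,k+2,k,k),\quad(k+3,k+2,k+1,k)\quad\text{or}\quad(k+2,k+2,k+2,k).
\]
Both signs occur among the coordinates of degree at least $k+2$, at $0$ and
at $\infty$. This excludes the second possibility. In the first,
$\sum\nu\le3,2,1,1$ for $k=1,2,3,4$. In the third, $\sum\nu\le3,2$ for
$k=1,2$. For larger $k$ the sum is zero. This agrees with the statement.

\textit{Let $\beta\le1$.} Some additional coordinate occurs in $q_1$ or
$q_2$. Indeed, otherwise they all have positive degree, so the subscroll
$x_\pm=y_\pm=0$ meets $\PP(\EEE_X)$. The bundle $\EEE_X$ is ample and $\bar X$
is the zero scheme of $q_1,q_2$ in $\PP(\EEE_X)$. So we get a point of
$\bar X$ of embedding dimension $4$, which is impossible.

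If the $b_k$ are odd, then $e(x_\pm)=e(y_\pm)=1/2$, and we need
$(b_1+1)/2\ge b_2$. Hence $(b_1,b_2)=(5,3)$, $g=7$ and $\sum\nu\le2$. If they
are even, we need $b_1/2+2\ge b_2$. Hence
\[
(b_1,b_2)=(4,2),\ (4,4),\ (6,4),\ (8,6),\qquad g=6,\ 7,\ 8,\ 10.
\]
Substituting $e=0,1,2$ in the definition gives $\nu(x)\le e(x)$ for every
$x$, except that $\nu(x_+)\le e(x_+)+1$ when $g=6$. By \eqref{eq-excess} and
\eqref{eq-count}, $n\le5$ for $g=6$ and $n\le4$ otherwise.

Finally let $g=10$. An additional coordinate $z$ can occur only in a monomial
$xz$ of $q_2$ with constant coefficient, where $x\in\{x_\pm\}$ and
$e(x)+d(z)=2$. If $d(z)=0$, then $\sum\nu\le1$. If $d(z)>0$, then any other
additional coordinate has degree $0$ and does not occur. In both cases $n=3$.
\end{proof}

\section{Case (III)}
\begin{proposition}
\label{prop-III}
In case \textup{(III)} either $n=3$, or $n=4$ and $g\le10$. If $g\ge14$ or
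$(n,g)=(4,10)$, then $U$ is one of the varieties of
\textup{\ref{ex-extremal}}.
\end{proposition}

\subsection{Construction}
Let $t$ and $f$ be as in Proposition \ref{prop-pencil}. Among the isotropic
classes $f'$ with $f\cdot f'=1$ choose one with minimal $\psi:=H\cdot f'$.
After reflections in components of fibres, it satisfies the assumption of
\ref{horikawa}. We get $\sigma\colon X\to Q$. Write
\[
H\equiv\psi f+\phi f'+v,\qquad H^2=2\phi\psi-|v|^2,\qquad\psi\ge\phi,
\]
where $v\in\{f,f'\}^\perp\simeq E_8(-1)$ and $|v|^2=-v^2$. The other
candidates for $f'$ are $f'+x+\frac12|x|^2f$, $x\in E_8(-1)$. So minimality
says that $0$ is a lattice point nearest to $v/\phi$. In particular,
\begin{equation}
\label{eq-root}
H\cdot\theta\le\phi\quad\text{for all $\theta\in\{f,f'\}^\perp$ with
$\theta^2=-2$.}
\end{equation}
The lattice $E_8$ has covering radius $1$, and its deep holes are halves of
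lattice vectors \cite[Ch.~4, \S8]{CS}. So $|v|\le\phi$, and equality implies
that $2v/\phi$ is integral.

Let $\tilde V\to V$ be a resolution which is an isomorphism near $C$ and on
which $t$ is a morphism. For general $s$ the preimage $\tilde X$ of $\bar X$
is smooth and maps birationally onto $X$. Let $E\subset Y$ be the generic
fibres of $t$ on $\tilde X\subset\tilde V$. The normal bundle of $E$ in $Y$ is
$\OOO_E(L)^{n-2}$.

\begin{lemma}
\label{lemma-first}
The double cover $\sigma|_E\colon E\to\PP^1_{\CC(t)}$ extends to the first
infinitesimal neighbourhood of $E$ in $Y$.
\end{lemma}
\begin{proof}
Let $\phi\ge5$, and pass to the algebraic closure of $\CC(t)$. A general
surface section of $Y$ through $E$ maps, isomorphically near $E$, onto a
surface of degree $2\phi\ge10$ in $\PP^{2\phi}$. It has the elliptic normal
curve $E$ as a hyperplane section. Such a surface is a cone over $E$
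\cite[Th.~8]{Na}. So the obstruction vanishes in a general normal direction,
and hence in all of them.

Let $\phi\in\{3,4\}$, and put $D=H-2f'$. The relative tangent bundle of
$Q\to\PP^1$ is $\OOO(2\ell')$. So the obstruction to extending
$\tilde X\to Q$ to first order, as a map over $\PP^1$, lies in
$H^1(X,-\pi^*D)^{n-2}$. It suffices to show that this group restricts to zero
on $E$. By relative duality the restriction factors through copies of
$\operatorname{Hom}(t_*\OOO(\pi^*D),\OOO(-2))$. Thus we need
$H^1(\PP^1,t_*\OOO(\pi^*D))=0$.

We have $D\cdot f=\phi-2$. If $\phi=3$, then $H^2\ge12$ and $|v|^2\le8$, so
the even integer $D^2=(H^2-2|v|^2)/3$ is non-negative. If $\phi=4$, then
$D^2=(H^2-|v|^2)/2$ is positive, because $H^2=|v|^2=16$ would put us in case
(I). If $D\cdot R<0$ for a component $R$ of a fibre, replace $D$ with $D-R$.
This keeps the direct image and does not decrease $D^2$. So we may assume that
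$D$ is non-negative on all components of fibres.

We use the following result of \cite{KL}. If $D$ is effective, with $D^2>0$ or
with $D$ primitive and isotropic, then $H^1(D)\ne0$ only if there is an
effective $\Gamma$ with $\Gamma^2=-2$ and $D\cdot\Gamma\le-2$. In our
situation such a $\Gamma$ has $\Gamma\cdot f\ge1$. The reflection
$D+(D\cdot\Gamma)\Gamma$ then has degree at most $\phi-4$ on $f$. This is
impossible, since it lies in the closure of the positive cone, and in its
interior if $\phi=4$. The same applies to $D+K_S$. Hence $H^1(X,\pi^*D)=0$.
\end{proof}

\begin{lemma}
\label{lemma-quadric}
The map $\sigma$ extends to an equivariant rational map $V\dashrightarrow Q$
over $\PP^1$, regular along $E$. Its general fibre is a quadric of dimension
$n-2$.
\end{lemma}
\begin{proof}
Let $E'$ be the first neighbourhood of $E$. By Lemma \ref{lemma-first}, the
line bundle $M$ of degree $2$ defining $\sigma|_E$ extends to $E'$ together
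with its two sections $a_i$. By Proposition \ref{prop-pencil} the map
$H^0(V,L)\otimes\CC(t)\to H^0(E',L)$ is onto. The obstruction to extending
$b\in H^0(E,L-M)$ to $E'$ lies in $H^1(E,-M)^{n-2}$. It is killed by
multiplication by $a_i$, since $a_ib$ extends. So it is zero by Serre duality.

Extend a basis $b_1,\dots,b_{2\phi-2}$ of $H^0(E,L-M)$ to $E'$, and lift the
products $a_ib_j$ to linear forms $m_{ij}$ on $Y$. By Lemma
\ref{lemma-minors}, $y=m_{1j}/m_{2j}$ does not depend on $j$. It defines a
morphism to $\PP^1$ near $E$ which extends $\sigma|_E$. Such an extension is
unique, because $H^0(E,2M-kL)=0$ for $k\ge1$. So it is equivariant. A general
fibre meets $\tilde X$ transversally in two points, and hence has degree $2$.
It lies in the subspace $\{m_{1j}=ym_{2j}\}\simeq\PP^{n-1}$ of a fibre of
$\PP(\EEE)$.
\end{proof}

\begin{lemma}
\label{lemma-constant}
The map $V\dashrightarrow Q$ is the same for a Zariski dense set of $s$.
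\end{lemma}
\begin{proof}
The Albanese map of $\tilde V$ is constant, since $V$ is swept out by K3
surfaces through $C$. So $\Pic Y$ is countable. The pencil defined by $y$ is
complete, because $H^0(E,M-kL)=0$ for $k\ge1$. Hence there are only countably
many possibilities for the subfield $\CC(t,y)\subset\CC(V)$. It remains to
show that each of them has only countably many possible models $Q$.

Consider the cycle $\bar C=\sigma_*C$. It has degree $2\phi$ over $\PP^1$. Its
multiplicity is at most $2$ at the points over which $\sigma$ is finite. At
any other point it is $H\cdot\theta$, where $\theta$ is the image in $S$ of the
fundamental cycle over that point. By \eqref{eq-root}, all the multiplicities
are at most $\phi$.

Two such models are joined, in each fibre, by a chain of elementary
transformations in which no step inverts the preceding one. The multiplicities
of $\bar C$ at the successive centres satisfy $\mu_1\ge\dots\ge\mu_k$. The last
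step creates a point of multiplicity $2\phi-\mu_k\le\phi$. So all
$\mu_i\ge\phi\ge3$. As $\bar C$ is an irreducible curve taken once or twice,
each centre is one of the finitely many singular points of its support.
\end{proof}

\subsection{}
We fix this map and take $s$ general in the dense set. Then the indeterminacy
locus meets $\bar X$ in a finite set. The quadrics of Lemma
\ref{lemma-quadric} form a family over the complement $Q^\circ$ of a finite
subset of $Q$, which we enlarge when needed. Their spans are given by a rank
$n$ quotient $\GGG$ of $H^0(V,L)\otimes\OOO$, and their equations by a nowhere
zero section $q$ of $\Sym^2\GGG(b)$, for some $b\in\Pic Q$. Each of these
quadrics meets $\lin{\bar X}$ in a finite set, so its span meets
$\lin{\bar X}$ in a line. Thus the equations of $\bar X$ give an exact
sequence of bundles
\begin{equation}
\label{eq-G}
0\longrightarrow\OOO^{n-2}\longrightarrow\GGG\longrightarrow\GGG_X
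\longrightarrow0,
\end{equation}
and $q$ has a nowhere zero image $q_X$ in $\Sym^2\GGG_X(b)$.

\begin{claim}
$\GGG_X=\sigma_*\OOO_X(L)$ outside a finite set.
\end{claim}
\begin{proof}
The bundle $\GGG_X$ is the subsheaf generated by the global sections. Suppose
that it is smaller along a curve $\Theta$. Then the general fibres of $\sigma$
over $\Theta$ are contained in the fundamental cycle $Z$ of a singular point
$p\in\bar X$. So $Z$ contains the part of $\sigma^*\Theta$ which is not
$\sigma$-exceptional. Put $\theta=\pi_*Z$. Then $\theta^2=-2$ and
$H\cdot\theta=0$. Lemma \ref{lemma-num}(i), applied to $f+\theta$, gives
$\theta\cdot f\le1$. As $\theta\cdot f\ge2\Theta\cdot\ell$, the curve $\Theta$
is a fibre. So the vertical components of $\theta$ contribute at least $2$ to
$\theta\cdot f'$.

If $\theta\cdot f=0$, then the class $(\theta\cdot f')f-\theta$ violates
\eqref{eq-root}. If $\theta\cdot f=1$, then $f+\theta$ is a candidate for
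$f'$. So $\psi=\phi$, and $\theta\cdot f'\le1$ as before. Hence the horizontal
component of $\theta$ is negative on $f'$. This means that $Q=\FF_2$ and $Z$
contains one of the two components of $\sigma^{-1}(\Sigma)$. The other one is
contracted to $\tau p$ and meets $Z$ over $\Theta\cap\Sigma$. So $p=\tau p$, a
contradiction.
\end{proof}

Consequently the discriminant of $q_X$ is $B$, and
\begin{equation}
\label{eq-c1}
c_1(\GGG)=2\psi\ell+2\phi\ell'-2h,\qquad b=2h-c_1(\GGG).
\end{equation}

\begin{lemma}
\label{lemma-rank}
We have $\phi+\psi\le8$ and $n\le4$. If $n=4$, then $\phi=\psi=3$. If $n=3$,
then $q$ is generically non-degenerate.
\end{lemma}
\begin{proof}
Let $\rho\ge2$ be the generic rank of $q$. Let $\GGG_1\subset\GGG$ be the
subbundle of rank $\rho$ with $q\in\Sym^2\GGG_1(b)$. Put $\KKK=\GGG/\GGG_1$.
This bundle is globally generated, so $\kappa:=c_1(\KKK)$ is nef. There is no
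non-zero map $\KKK\to\OOO$. Indeed, it would give a point lying in the vertex
of every quadric, and $V$ would be a cone. In particular, $\kappa\cdot h=0$
implies $\KKK=0$.

The map $\GGG_1\to\GGG_X$ is onto in codimension one, because the discriminant
of $q_X$ is reduced. So $\OOO^{n-2}\to\KKK$ is onto in codimension one. This
excludes $\rho=2$. The discriminant of $q$ on $\GGG_1$ is an effective divisor
$\delta\sim2c_1(\GGG)-2\kappa+\rho b$. By \eqref{eq-c1},
\[
0\le\tfrac12\,\delta\cdot h=4-(\rho-2)(\phi+\psi-4)-\kappa\cdot h .
\]
If $\rho\ge4$, this gives $\phi=\psi=3$, $\kappa\cdot h=0$ and $n=\rho=4$.

Let $\rho=3$. Then $\kappa\cdot h\le8-\phi-\psi\le2$. The kernel of
$\OOO^{n-2}\to\KKK$ is $\OOO(-\kappa)$, embedded by $n-2$ sections of $\kappa$.
They are linearly independent, since $\KKK$ has no trivial quotient. They lie
in one eigenspace of $\tau$, since the $z_i$ are invariant. A nef class with
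$\kappa\cdot h\le1$ is one of $0,\ell,\ell'$, and its eigenspaces have
dimension at most $1$. A nef class with $\kappa\cdot h=2$ is one of
$2\ell,2\ell',h$, and its eigenspaces have dimension $2$.
\end{proof}

\begin{lemma}
\label{lemma-v}
If $g\ge14$, then $v=0$, and either $\phi=\psi=4$, or $(\phi,\psi)=(3,5)$ and
$Q=\FF_2$.
\end{lemma}
\begin{proof}
Since $2\phi\psi\ge26$, Lemma \ref{lemma-rank} gives $n=3$ and
$(\phi,\psi)=(4-\epsilon,4+\epsilon)$ with $\epsilon\in\{0,1\}$. The bundle
$\GGG$ and the form $q$ extend to $Q$, and $\delta\sim2\epsilon(\ell'-\ell)$.
If $\epsilon=0$, put $\GGG'=\GGG$. If $\epsilon=1$, then $Q=\FF_2$ and
$\delta=2\Sigma$. The form $q_X$ is non-degenerate along $\Sigma$. So at the
generic point of $\Sigma$ we have, up to a unit,
$q=q'(x_1,x_2)+\xi^2x_3^2$, where $\xi$ is an equation of $\Sigma$ and $q'$ is
non-degenerate. Let $\GGG'\supset\GGG$ be the bundle obtained by adjoining
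$x_1/\xi$ and $x_2/\xi$ there and taking the reflexive hull.

In both cases $q$ defines a conic bundle $W\subset\PP(\GGG')$ without singular
fibres, equivariantly birational to $V$. By \eqref{eq-c1} and adjunction,
$-K_W=\OOO(1)$. So $|L|$ is a subsystem of $|-K_W|$, whose base locus lies over
a finite set and, if $\epsilon=1$, over $\Sigma$. The member $X_0$
corresponding to $\bar X$ has no vertical components. It is an integral surface
with trivial dualizing sheaf, birational to $X$. Hence it is a Du Val surface
with minimal resolution $X$. The threefold $W$ does not depend on $s$. So we
may assume that $X_0$ is singular at an isolated base point of $|L|$ only if
all the members of the pencil through $C$ are.

Let $\pi^*H_0$ be the pull-back of $-K_W$ to $X$. Then
$H_0\cdot f=H_0\cdot f'=4$, since $K_W^2$ pushes forward to $-4K_Q$. The Brauer
group of $Q$ is trivial, so $W$ is the projectivization of a vector bundle.
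Thus $-K_W$ is divisible by $2$ modulo $\Pic Q$, and $\tau$ acts trivially on
$\Pic W$. It follows that $H_0\equiv4f+4f'+2v_0$ with $v_0\in E_8(-1)$. So
$H_0^2=32$ if $v_0=0$, and $H_0^2\le24$ otherwise.

Removing the fixed part, we get $H\equiv H_0-\epsilon R-Z$. Here
$\pi^*R=\sigma^*\Sigma$, the divisor $\pi^*Z\ge0$ is $\sigma$-exceptional, and
the coefficient of $R$ is found by intersecting with $f$. The curve $R$ is
orthogonal to $H_0$ and disjoint from $Z$. Both $H$ and $H_0$ are non-negative
on the components of $Z$. Hence
\[
26\le H^2=H_0^2-2\epsilon-Z\cdot(H+H_0)\le H_0^2 ,
\]
so $v_0=0$. Then $X_0$ contains no fibre of $W\to Q$.

Suppose $Z\ne0$. Then $X_0$ is singular at an isolated base point of $|L|$, and
so are the other members of the pencil. They cut out
$C+\pi^*(\epsilon R+Z)$ on $X$. Therefore $Z\ge2\theta$, where $\theta$ is the
image of the fundamental cycle of that point. Both $Z$ and $\theta$ are
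non-positive on the components of $Z$, so $Z^2\le(2\theta)^2=-8$. This gives
$H^2\le24$, a contradiction. So $Z=0$ and $v=0$.
\end{proof}

\begin{proof}[Proof of Proposition \textup{\ref{prop-III}}]
The first statement follows from Lemma \ref{lemma-rank}. That lemma also shows
that $v=0$ if $(n,g)=(4,10)$. Together with Lemma \ref{lemma-v}, this means
that in the cases of the second statement $L=\sigma^*P$, where $P$ is $4h$,
$4h-\Sigma$ or $3h$.

Then $\sigma_*\OOO_X(L)=\OOO(P)\oplus\OOO(P-2h)$ is globally generated, and its
sections lift to $\GGG$. So \eqref{eq-G} extends to an exact sequence on the
whole of $Q$. It splits equivariantly, since $P$ and $P-2h$ are nef and big.
Let $u,w,z_i$ be the corresponding fibre coordinates. We have $b=4h-2P$, so the
monomials $wz_i$ and $z_iz_j$ cannot occur in $q$. Therefore
\[
q=w^2-Fu^2-u\textstyle\sum c_iz_i,\qquad c_i\in H^0(4h-P),
\]
where $F$ is an equation of $B$. The $c_i$ lie in one eigenspace. They are
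independent, as $V$ is not a cone. Finally, $V$ is the image of $\{q=0\}$ under
the sections $z_i$, $uH^0(P)$ and $wH^0(P-2h)$. These form the part of degree
one of the ring $\RRR$ of \ref{ex-double}. They generate $\RRR$, because they
generate $\RRR/(z)$. So $U$ is one of the varieties of \ref{ex-extremal}.
\end{proof}

\end{document}
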